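\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Holomorphic maps with multipliers of subexponential height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an escaping quadratic-like map whose multipliers are $S$-integers of subexponential height in a number field is conjugate to an affine one. A transcendental entire map with dyadic multipliers shows that this fails for exponential heights. As applications, we obtain a local proof of Huguin's theorem on rational maps with rational multipliers and a version of that theorem for entire maps. The main step is to show that a Hankel matrix formed from the multipliers has either rank one or exponentially large rank.
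\end{abstract}

\maketitle

\section{Introduction}

The multipliers of a holomorphic map are subject to strong arithmetic constraints. Milnor observed in~\cite{M2006} that power maps, Chebyshev maps and Latt\`{e}s maps, which we call \emph{exceptional}, have all their multipliers in the ring of integers of an imaginary quadratic field, and he conjectured the converse for rational maps. Ji and Xie proved this conjecture in~\cite{JX2023}. Huguin then removed the integrality assumption:

\begin{theorem}[{\cite[Main Theorem]{H2023}}]
\label{theorem:huguin}
A rational map of degree at least $2$ is exceptional if some number field contains all of its multipliers.
\end{theorem}

The proof of Theorem~\ref{theorem:huguin} is global, as it rests on arithmetic equidistribution. Milnor's conjecture, on the other hand, reduces to a local statement. Let $V \subset \C$ be a simply connected domain, and let $U \Subset V$ be an open set with two components $U_{0}, U_{1}$. A map $f \colon U \rightarrow V$ that sends each component biholomorphically onto $V$ is called an \emph{escaping quadratic-like map}. We call it \emph{linearizable} if a univalent map $V \rightarrow \C$ conjugates it to a map that is affine on each component. Buff, Gauthier, Huguin and Raissy proved the following:

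\begin{theorem}[{\cite[Proposition~14]{BGHR2023}}]
\label{theorem:integer}
An escaping quadratic-like map is linearizable if its multipliers are all integers of a fixed imaginary quadratic field.
\end{theorem}

Buff, Gorbovickis and Huguin asked whether rational multipliers also force linearizability, since this would give a local proof of Theorem~\ref{theorem:huguin}. They found that they do not:

\begin{theorem}[{\cite[Theorems~4 and~9]{BGH2023}}]
\label{theorem:flexible}
Every dense subset of $\C$ contains all the multipliers of some transcendental entire map. Moreover, some escaping quadratic-like maps have only rational multipliers and are not linearizable.
\end{theorem}

In this article, we locate the boundary between the rigidity in Theorems~\ref{theorem:huguin} and~\ref{theorem:integer} and the flexibility in Theorem~\ref{theorem:flexible}. It is the exponential growth of heights.

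Recall that the \emph{height} of a finite subset $\Lambda$ of a number field $\K$ is
\[ h(\Lambda) = \sum_{v} \frac{[\K_{v} : \Q_{v}]}{[\K : \Q]} \log \max\left( \lbrace 1 \rbrace \cup \left\lbrace \lvert \lambda \rvert_{v} : \lambda \in \Lambda \right\rbrace \right) \, \text{,} \]
where $v$ runs over the places of $\K$. It does not depend on $\K$, and $h(\lambda) = h\left( \lbrace \lambda \rbrace \right)$ is the usual logarithmic Weil height. Given an escaping quadratic-like map $f$ with algebraic multipliers, let $\Lambda_{n}$ be the set of its multipliers at cycles with period at most $n$, and set
\[ \delta_{n}(f) = \left[ \Q\left( \Lambda_{n} \right) : \Q \right] \quad \text{and} \quad h_{n}(f) = h\left( \Lambda_{n} \right) \, \text{.} \]
If $f$ is linearizable, its multipliers are monomials in those of its two fixed points, so $\delta_{n}(f)$ is constant and $h_{n}(f) = O(n)$. Our main result shows that nothing can happen between this behavior and exponential growth.

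\begin{theorem}
\label{theorem:main}
Assume that $f$ is an escaping quadratic-like map that has only algebraic multipliers and is not linearizable. Then there exists $c > 0$ such that
\[ \delta_{n}(f) \cdot h_{n}(f) \geq e^{c n} \]
for all sufficiently large $n$.
\end{theorem}

Let $S$ be a finite set of places of a number field $\K \subset \C$ that contains the Archimedean ones, and let $\cO_{\K, S}$ be the ring of $S$-integers. Every finite set $\Lambda \subset \cO_{\K, S}$ satisfies $h(\Lambda) \leq \lvert S \rvert \max_{\lambda \in \Lambda} h(\lambda)$. Hence, Theorem~\ref{theorem:main} has the following immediate consequence:

\begin{theorem}
\label{theorem:sInteger}
Assume that $f$ is an escaping quadratic-like map whose multipliers all lie in $\cO_{\K, S}$. Then either $f$ is linearizable, or there exists $c > 0$ such that, for all sufficiently large $n$, some cycle with period at most $n$ has a multiplier of height at least $e^{c n}$.
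\end{theorem}

This contains Theorem~\ref{theorem:integer}, where the heights are $O(n)$. The heights are also $O(n)$ for a rational map defined over a number field, so we obtain the local proof of Theorem~\ref{theorem:huguin} that was sought in~\cite{BGH2023}. It gives a quantitative conclusion, and it also applies to entire maps.

\begin{theorem}
\label{theorem:global}
Assume that $f$ is a non-affine entire map or a rational map of degree at least $2$, and that $f$ is not exceptional.
\begin{enumerate}
\item\label{item:rational} If $f$ is rational and its multipliers are algebraic, then there exists $c > 0$ such that, for all sufficiently large $n$, the multipliers at the cycles with period at most $n$ generate a field of degree at least $e^{c n}$.
\item\label{item:entire} If $f$ is entire and its multipliers lie in $\cO_{\K, S}$, then there exist $c > 0$ and a compact set $X \subset \C$ such that, for all sufficiently large $n$, some cycle in $X$ with period at most $n$ has a multiplier of height at least $e^{c n}$.
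\end{enumerate}
\end{theorem}

The second statement extends~\cite[Theorem~2]{BGHR2023}, which treats the integers of imaginary quadratic fields. It applies, for instance, to all the maps with multipliers in $\Z\left[ \sqrt{-1}, \frac{1}{2} \right]$ that Theorem~\ref{theorem:flexible} provides. A quantitative form of the construction in~\cite{BGH2023} shows that exponential growth is the correct order in Theorems~\ref{theorem:main} and~\ref{theorem:sInteger}. We write $\D$ for the open unit disk.

\begin{theorem}
\label{theorem:example}
There exists a real transcendental entire map whose restriction $f \colon f^{-1}(\D) \cap \D \rightarrow \D$ is an escaping quadratic-like map such that
\begin{itemize}
\item $f$ is not linearizable,
\item the multipliers of $f$ all lie in $\Z\left[ \frac{1}{2} \right]$, and $h_{n}(f) = O\left( n^{3} 2^{n} \right)$,
\item the points with period $n$ all lie in $\Z\left[ \frac{1}{2} \right]$ and have height $O\left( n^{2} 2^{n} \right)$.
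\end{itemize}
\end{theorem}

We derive Theorem~\ref{theorem:main} from a statement that involves no arithmetic. Denote by $g_{0} \colon V \rightarrow U_{0}$ and $g_{1} \colon V \rightarrow U_{1}$ the inverse branches of $f$. For a nonempty word $w = w_{1} \dotsm w_{k}$ in the letters $0$ and $1$, the map $g_{w} = g_{w_{1}} \circ \dotsb \circ g_{w_{k}}$ has a unique fixed point $x_{w}$, and we set $\lambda(w) = 1 / g_{w}^{\prime}\left( x_{w} \right)$. The point $x_{w}$ is periodic for $f$, its period $p$ divides $k$, and $\lambda(w)$ is its multiplier raised to the power $k/p$. Let $W_{n}$ be the set of nonempty words of length at most $n$. The \emph{Hankel matrix} $\left( \lambda(u v) \right)_{u, v \in W_{n}}$ has rank $1$ when $f$ is linearizable.

\begin{theorem}
\label{theorem:rank}
Assume that $f$ is an escaping quadratic-like map that is not linearizable. Then there exists $c > 0$ such that $\left( \lambda(u v) \right)_{u, v \in W_{n}}$ has rank at least $e^{c n}$ for all sufficiently large $n$.
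\end{theorem}

The large minors of this matrix are extremely small, and Theorem~\ref{theorem:main} follows by applying Liouville's inequality to a nonzero one. This use of Hankel determinants goes back to Borel~\cite{B1894} and Dwork~\cite{D1960}; for Hankel matrices indexed by words, see~\cite{F1974}. The trace formula and the decay estimates behind the smallness of the minors are standard in the theory of transfer operators (see~\cite{R1976, BJ2008}). The main work lies in the lower bound for the rank. Its proof is a bootstrap in the spirit of the Solovay--Kitaev theorem~\cite{K1997}, and it uses high iterates of one linearized branch, as do Ji and Xie in~\cite{JX2023}.

For periodic points in place of multipliers, Schneider's classical method is enough (compare~\cite{W1978}, and see~\cite{M2026} for related results on values of entire functions). It gives the following substitute for Northcott's finiteness theorem~\cite{N1950}, in which the constant $\log 2$ is optimal by Theorem~\ref{theorem:example}.

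\begin{theorem}
\label{theorem:points}
Assume that $f$ is a transcendental entire map and $f^{\circ r} \colon U \rightarrow V$ is an escaping quadratic-like map whose periodic points all lie in a number field. Let $H_{n}$ be the largest height of its periodic points with period at most $n$. Then
\[ \limsup_{n \rightarrow +\infty} \frac{\log H_{n}}{n} \geq \log 2 \, \text{.} \]
\end{theorem}

\begin{remark}
We do not determine the best constant $c$ in Theorem~\ref{theorem:main}. The set $S$ in Theorem~\ref{theorem:sInteger} may be allowed to grow subexponentially with the period, but we do not know whether the restriction on denominators can be dropped altogether. Also, Theorem~\ref{theorem:huguin} has been generalized to moduli of multipliers by Ji, Xie and Zhang~\cite{JXZ2023} and to finitely generated fields by Zhang~\cite{Z2026}. Those results concern rational maps only, and we do not recover them.
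\end{remark}

Section~\ref{section:rank} is devoted to Theorem~\ref{theorem:rank}. We deduce Theorems~\ref{theorem:main} and~\ref{theorem:global} in Section~\ref{section:main}. Sections~\ref{section:example} and~\ref{section:points}, which do not depend on the previous two, contain the proofs of Theorems~\ref{theorem:example} and~\ref{theorem:points}.

\section{Proof of Theorem~\ref{theorem:rank}}
\label{section:rank}

In this section and the next, $f \colon U \rightarrow V$ is an escaping quadratic-like map that is not linearizable, unless stated otherwise. The Koenigs coordinate of $g_{0}$ is univalent on $V$. After conjugating by a multiple of it, we may assume that $g_{0}$ is linear and that $2 \overline{\D} \subset V$. Then $g_{1}$ is not affine, and $g_{1}(0) \neq 0$ because $0 \in U_{0}$. We fix a large integer $N$ and set
\[ a = g_{0}^{\circ N} \quad \text{and} \quad b = g_{0}^{\circ N} \circ g_{1} \, \text{,} \]
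so that
\begin{itemize}
\item $a(z) = \mu z$, with $0 < \lvert \mu \rvert \leq \frac{1}{4}$,
\item $b$ is univalent on $V$ and maps $2 \overline{\D}$ into $\frac{1}{2} \overline{\D}$,
\item $b$ is not affine and $b(0) \neq 0$.
\end{itemize}

Let $\cG_{m}$ be the set of compositions of at least one and at most $m$ maps taken from $\lbrace a, b \rbrace$, and let $\cG = \bigcup_{m} \cG_{m}$. Each $g \in \cG_{m}$ maps $2 \overline{\D}$ into $\frac{1}{2} \overline{\D}$ and equals $g_{w}$ for some $w \in W_{(N +1) m}$. We write $\lambda(g) = \lambda(w)$. Thus,
\[ \mathbf{H}_{m} = \left( \lambda(g \circ \gamma) \right)_{g, \gamma \in \cG_{m}} \]
is a submatrix of $\left( \lambda(u v) \right)_{u, v \in W_{(N +1) m}}$, and it is enough to bound its rank from below.

The letter $C$ denotes positive constants that may change from line to line and never depend on the integers $m$ and $D$ below. For a polynomial $P$, we write $\lVert P \rVert_{\infty}$ for the largest modulus of its coefficients.

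Here is the plan. We express $\lambda(g)$ in terms of traces of weighted composition operators. We first show that each matrix unit is a limit of linear combinations of these operators. We then show that, if the matrix units with indices less than $D$ are approximated within $e^{-A D}$, then adding a bounded number of letters multiplies $D$ by a definite factor. Therefore, the elements of $\cG_{m}$ approximate exponentially many matrix units, and the trace pairing is nondegenerate on these.

\subsection{Weighted composition operators}

Let $\cB$ be the Banach space of complex matrices $B = \left( B_{i, j} \right)_{i, j \geq 0}$ for which
\[ \lVert B \rVert = \sup_{i, j \geq 0} 2^{i +j} \left\lvert B_{i, j} \right\rvert \]
is finite. It is an algebra, with $\left\lVert B B^{\prime} \right\rVert \leq \frac{4}{3} \lVert B \rVert \left\lVert B^{\prime} \right\rVert$ and $\lvert \tr B \rvert \leq \frac{4}{3} \lVert B \rVert$.

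For $g \in \cG$ and $s \in \Z$, let $L_{g}^{(s)}$ be the matrix of the operator $\varphi \mapsto \left( g^{\prime} \right)^{s} \cdot (\varphi \circ g)$ in the basis of monomials. Its entry $(i, j)$ is the coefficient of $z^{i}$ in $g^{\prime}(z)^{s} g(z)^{j}$.

\begin{lemma}
\label{lemma:trace}
Suppose that $s \in \Z$. There exists $C$ such that, for all $m \geq 1$ and all $g, \gamma \in \cG_{m}$,
\[ \bigl\lVert L_{g}^{(s)} \bigr\rVert \leq C^{m} \, \text{,} \quad L_{g \circ \gamma}^{(s)} = L_{\gamma}^{(s)} L_{g}^{(s)} \quad \text{and} \quad \tr L_{g}^{(s)} = \frac{\lambda(g)^{-s}}{1 -\lambda(g)^{-1}} \, \text{.} \]
\end{lemma}

\begin{proof}
By the chain rule, $\left\lvert g^{\prime} \right\rvert^{s} \leq C^{m}$ on $2 \overline{\D}$. As $\lvert g \rvert \leq \frac{1}{2}$ there, Cauchy's estimates give the first claim. The second one also follows from the chain rule. Finally,
\[ \tr L_{g}^{(s)} = \sum_{j \geq 0} \frac{1}{2 \pi \sqrt{-1}} \int_{\partial \D} \frac{g^{\prime}(z)^{s} g(z)^{j}}{z^{j +1}} \, dz = \frac{1}{2 \pi \sqrt{-1}} \int_{\partial \D} \frac{g^{\prime}(z)^{s}}{z -g(z)} \, dz \, \text{,} \]
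and the only pole of the last integrand in $\D$ is the fixed point of $g$.
\end{proof}

We shall work with two weights at once. Define
\[ \Sigma = \begin{cases} \lbrace -1, 1 \rbrace & \text{if } b \text{ is not a M\"{o}bius map}\\ \lbrace 1, 2 \rbrace & \text{if } b \text{ is a M\"{o}bius map} \end{cases} \, \text{,} \]
and write $\Sigma = \left\lbrace \sigma, \sigma^{\prime} \right\rbrace$ with $\sigma < \sigma^{\prime}$. We give the algebra $\cB^{\Sigma}$ of pairs $B = \left( B^{(s)} \right)_{s \in \Sigma}$ the maximum norm, and we set
\[ \tau(B) = \tr B^{(\sigma)} -\tr B^{(\sigma^{\prime})} \quad \text{and} \quad L_{g} = \bigl( L_{g}^{(s)} \bigr)_{s \in \Sigma} \, \text{.} \]
By Lemma~\ref{lemma:trace},
\begin{equation}
\label{equation:tau}
\tau\left( L_{g} \right) = \begin{cases} \lambda(g) +1 & \text{if } b \text{ is not a M\"{o}bius map}\\ \lambda(g)^{-1} & \text{if } b \text{ is a M\"{o}bius map} \end{cases} \, \text{.}
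\end{equation}
Let $\cA_{m} \subset \cB^{\Sigma}$ be the linear span of $\left\lbrace L_{g} : g \in \cG_{m} \right\rbrace$, and let $\cA$ be the closure of $\bigcup_{m} \cA_{m}$. Then $\cA$ is a subalgebra of $\cB^{\Sigma}$. For $s \in \Sigma$ and $i, j \geq 0$, the \emph{matrix unit} $E_{i, j}^{(s)} \in \cB^{\Sigma}$ has a $1$ at position $(i, j)$ of the component $s$ and zeros everywhere else.

\subsection{Approximation of matrix units}

We begin with a qualitative statement.

\begin{lemma}
\label{lemma:density}
The algebra $\cA$ contains all the matrix units.
\end{lemma}

\begin{proof}
The matrix $L_{a}^{(s)}$ is diagonal, with entries $\mu^{s +i}$ for $i \geq 0$. For $k \geq \sigma$, let $\Pi_{k}$ be the sum of the $E_{k -s, k -s}^{(s)}$ over all $s \in \Sigma$ such that $s \leq k$. Since $\lvert \mu \rvert \leq \frac{1}{4}$,
\[ \Pi_{k} = \lim_{n \rightarrow +\infty} \mu^{-n k} \Bigl( L_{a}^{n} -\sum_{\sigma \leq l < k} \mu^{n l} \Pi_{l} \Bigr) \]
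in $\cB^{\Sigma}$. By induction, $\Pi_{k} \in \cA$ for all $k \geq \sigma$.

We claim that, if $s \in \Sigma$ and $E_{0, 0}^{(s)} \in \cA$, then $E_{i, j}^{(s)} \in \cA$ for all $i, j \geq 0$. This claim implies the lemma: it applies first to $E_{0, 0}^{(\sigma)} = \Pi_{\sigma}$, and then to
\[ E_{0, 0}^{(\sigma^{\prime})} = \Pi_{\sigma^{\prime}} -E_{\sigma^{\prime} -\sigma, \sigma^{\prime} -\sigma}^{(\sigma)} \, \text{.} \]

To prove the claim, observe that
\[ E_{0, 0}^{(s)} L_{b} \Pi_{s +j} = b^{\prime}(0)^{s} b(0)^{j} E_{0, j}^{(s)} \, \text{,} \]
so $E_{0, j}^{(s)} \in \cA$ for all $j \geq 0$. As $E_{i, j}^{(s)} = E_{i, 0}^{(s)} E_{0, j}^{(s)}$, it remains to show that the set $I = \bigl\lbrace i \geq 0 : E_{i, 0}^{(s)} \in \cA \bigr\rbrace$, which contains $0$, equals $\Z_{\geq 0}$. We have
\[ \Pi_{s +i} L_{b} E_{j, 0}^{(s)} = \bigl( L_{b}^{(s)} \bigr)_{i, j} E_{i, 0}^{(s)} \, \text{.} \]
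Hence, for every $j \in I$, the Taylor series of $\left( b^{\prime} \right)^{s} b^{j}$ at $0$ involves only exponents in $I$.

Suppose that $j_{1}, \dotsc, j_{k}$ are distinct elements of $I$. The Wronskian of $z^{j_{1}}, \dotsc, z^{j_{k}}$ is a nonzero monomial, so it does not vanish at $b(0)$. Therefore, for each $l < k$, some linear combination $\varphi$ of these monomials vanishes to order exactly $l$ at $b(0)$. Then $\left( b^{\prime} \right)^{s} \cdot (\varphi \circ b)$ vanishes to order exactly $l$ at $0$, and thus $l \in I$. It follows that either $I = \Z_{\geq 0}$ or $I = \lbrace 0, \dotsc, k -1 \rbrace$ for some $k \geq 1$.

In the latter case, $\left( b^{\prime} \right)^{s} b^{j}$ is a polynomial of degree less than $k$ for each $j < k$. If $k = 1$, then $b^{\prime}$ is constant because $s \neq 0$, which is impossible. If $k \geq 2$, then $b$ is a rational map and $b^{k -1}$ has degree at most $k -1$, so $b$ is a non-affine M\"{o}bius map. Then $s > 0$ by the definition of $\Sigma$, and $\left( b^{\prime} \right)^{s}$ has a pole in $\C$. This is again impossible, and the claim follows.
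\end{proof}

\subsection{Polynomial interpolation}

The next two lemmas show how multiplication on the left and on the right enlarges the range of available indices. The first one is where the nonlinearity of $b$ enters the quantitative argument.

\begin{lemma}
\label{lemma:left}
There exist $\eta \in (0, 1)$ and $C$ with the following property. Suppose that $s \in \Sigma$, $D$ is a sufficiently large integer, $D^{\prime} = \left\lfloor (1 +\eta) D \right\rfloor$ and $0 \leq i < D^{\prime}$. Then there exist polynomials $P, Q$ of degree less than $D$ such that $\lVert P \rVert_{\infty}, \lVert Q \rVert_{\infty} \leq e^{C D}$ and
\[ P(z) +b^{\prime}(z)^{s} Q\left( b(z) \right) = z^{i} +O\bigl( z^{D^{\prime}} \bigr) \quad \text{as} \quad z \rightarrow 0 \, \text{.} \]
\end{lemma}

\begin{proof}
Set $G = \left( b -b(0) \right) / b^{\prime}(0)$, let $H$ be the inverse of $G$ near $0$, and define
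\[ R(y) = \frac{y}{H(y)} \quad \text{and} \quad \omega(y) = b^{\prime}\left( H(y) \right)^{s} H^{\prime}(y) \, \text{.} \]
Then $R(0) = 1$, and $R$ is not constant because $b$ is not affine. Fix $\rho \in (0, 1]$ such that $H$ is defined near $\rho \overline{\D}$, with $\lvert H \rvert \leq 1$ and $\frac{1}{2} \leq \lvert R \rvert \leq 2$ on $\rho \overline{\D}$. Choose closed disks $\Delta_{1}, \Delta_{2} \subset \frac{\rho}{8} \D$ and numbers $\frac{1}{2} \leq r_{1} < r_{2}$ such that $\lvert R \rvert \leq r_{1}$ on $\Delta_{1}$ and $\lvert R \rvert \geq r_{2}$ on $\Delta_{2}$. By Cauchy's estimates, for every closed disk $\Delta$, there exists $C$ such that
\begin{equation}
\label{equation:norms}
C^{-d} \lVert q \rVert_{\infty} \leq \max_{\Delta} \lvert q \rvert \leq C^{d} \lVert q \rVert_{\infty}
\end{equation}
for all $d \geq 1$ and all polynomials $q$ of degree less than $d$.

Set $d = D^{\prime} -D$, which is positive for large $D$. Given a polynomial $p$ of degree less than $d$ with $\lVert p \rVert_{\infty} = 1$, write
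\[ \Phi(y) = R(y)^{D^{\prime}} \omega(y) p\left( H(y) \right) = \sum_{k \geq 0} \Phi_{k} y^{k} \, \text{.} \]
We claim that, if $\eta$ is small enough and $D$ is large, then
\begin{equation}
\label{equation:claim}
\max_{d \leq k < D^{\prime}} \left\lvert \Phi_{k} \right\rvert > 4^{-D^{\prime}} \, \text{.}
\end{equation}
Suppose not, and set $q(y) = \sum_{k < d} \Phi_{k} y^{k}$. The constants in the rest of this paragraph depend neither on $\eta$ nor on $p$. We have $\lvert \Phi \rvert \leq C d \cdot 2^{D^{\prime}}$ on $\rho \overline{\D}$. Bounding the coefficients $\Phi_{k}$ with $k \geq D^{\prime}$ by Cauchy's estimates, we obtain, for large $D$,
\[ \lvert \Phi -q \rvert \leq C d \cdot 4^{-D^{\prime}} \leq r_{1}^{D^{\prime}} \quad \text{on} \quad \tfrac{\rho}{8} \D \, \text{.} \]
On $\Delta_{1}$, we have $\lvert \Phi \rvert \leq C d \cdot r_{1}^{D^{\prime}}$, and hence a bound of the same form holds for $q$. By~\eqref{equation:norms}, it follows that $q$, and therefore also $\Phi$, is bounded by $C^{d} r_{1}^{D^{\prime}}$ on $\Delta_{2}$. On the other hand, $H\left( \Delta_{2} \right)$ contains a disk and $\omega$ does not vanish, so~\eqref{equation:norms} gives $\max_{\Delta_{2}} \lvert \Phi \rvert \geq C^{-d} r_{2}^{D^{\prime}}$. Thus,
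\[ \left( r_{2} / r_{1} \right)^{D^{\prime}} \leq C_{0}^{d} \leq C_{0}^{\eta D^{\prime}} \]
for some constant $C_{0} > 1$. Choosing $\eta$ so that $C_{0}^{\eta} < r_{2} / r_{1}$ for both $s \in \Sigma$, we get a contradiction. This proves~\eqref{equation:claim}.

For $0 \leq j < D$, let $v_{j} \in \C^{d}$ be the vector of the coefficients of $z^{D}, \dotsc, z^{D^{\prime} -1}$ in $b^{\prime}(z)^{s} G(z)^{j}$. Consider a linear form on $\C^{d}$ with coefficients $c_{D}, \dotsc, c_{D^{\prime} -1}$ such that $\max_{l} \left\lvert c_{l} \right\rvert = 1$, and set $p(z) = \sum_{l} c_{l} z^{D^{\prime} -1 -l}$. By the change of variable $z = H(y)$, the value of this form at $v_{j}$ is
\[ \Res_{z = 0} \frac{b^{\prime}(z)^{s} G(z)^{j} p(z)}{z^{D^{\prime}}} \, dz = \Res_{y = 0} \frac{\Phi(y)}{y^{D^{\prime} -j}} \, dy = \Phi_{D^{\prime} -1 -j} \, \text{.} \]
By~\eqref{equation:claim}, one of these values has modulus greater than $4^{-D^{\prime}}$. By the Hahn--Banach theorem, each standard basis vector of $\C^{d}$ can therefore be written as $\sum_{j} \beta_{j} v_{j}$ with $\sum_{j} \left\lvert \beta_{j} \right\rvert \leq 4^{D^{\prime}}$.

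If $D \leq i < D^{\prime}$, apply this to the basis vector corresponding to $z^{i}$. Define $Q$ by $Q \circ b = \sum_{j} \beta_{j} G^{j}$, and let $-P$ be the sum of the terms of degree less than $D$ in the Taylor series of $\left( b^{\prime} \right)^{s} \cdot (Q \circ b)$. Both have coefficients bounded by $e^{C D}$. If $i < D$, take $P(z) = z^{i}$ and $Q = 0$.
\end{proof}

The second lemma is a form of Hermite interpolation. For $k \geq 0$, set $\gamma_{k} = a^{\circ k} \circ b \in \cG_{k +1}$.

\begin{lemma}
\label{lemma:right}
Suppose that $J \geq 1$ is an integer. There exists $C$ such that, for all $s \in \Sigma$, $D \geq 1$ and $0 \leq j < J D$, one can find complex numbers $r_{k, q}$ of modulus at most $e^{C D}$ satisfying
\[ \sum_{k = 0}^{J -1} \sum_{q = 0}^{D -1} r_{k, q} \bigl( L_{\gamma_{k}}^{(s)} \bigr)_{q, j^{\prime}} = \begin{cases} 1 & \text{if } j^{\prime} = j\\ 0 & \text{if } 0 \leq j^{\prime} < J D \text{ and } j^{\prime} \neq j \end{cases} \, \text{.} \]
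\end{lemma}

\begin{proof}
Given a polynomial $\varphi$ of degree less than $J D$ and $0 \leq k < J$, let $\psi_{k}$ be the sum of the terms of degree less than $D$ in the Taylor series of $\left( \gamma_{k}^{\prime} \right)^{s} \cdot \left( \varphi \circ \gamma_{k} \right)$. It suffices to prove that
\[ \lVert \varphi \rVert_{\infty} \leq e^{C D} \max_{k} \left\lVert \psi_{k} \right\rVert_{\infty} \, \text{.} \]
Indeed, the linear map $\varphi \mapsto \left( \psi_{k} \right)_{k}$ is then an isomorphism between spaces of dimension $J D$, and we can take for $\left( r_{k, q} \right)$ the row $j$ of the matrix of its inverse.

The points $x_{k} = \gamma_{k}(0) = \mu^{k} b(0)$ are distinct. Choose pairwise disjoint closed disks $\Delta_{k} \subset \gamma_{k}(\D)$ centered at $x_{k}$, and define
\[ \varphi_{k} = \bigl( \left( \gamma_{k}^{\prime} \right)^{-s} \psi_{k} \bigr) \circ \gamma_{k}^{-1} \quad \text{and} \quad \Omega(z) = \prod_{k = 0}^{J -1} \left( z -x_{k} \right) \, \text{.} \]
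Then $\left\lvert \varphi_{k} \right\rvert \leq C D \left\lVert \psi_{k} \right\rVert_{\infty}$ on $\Delta_{k}$, and $\varphi -\varphi_{k}$ vanishes to order at least $D$ at $x_{k}$. The rational function $\varphi / \Omega^{D}$ vanishes at infinity, so it is the sum of its principal parts. Hence, for $z \in \partial \D$,
\[ \varphi(z) = \sum_{k = 0}^{J -1} \frac{1}{2 \pi \sqrt{-1}} \int_{\partial \Delta_{k}} \left( \frac{\Omega(z)}{\Omega(\zeta)} \right)^{D} \frac{\varphi_{k}(\zeta)}{z -\zeta} \, d\zeta \, \text{.} \]
This bounds $\varphi$ on $\partial \D$, and hence its coefficients, as required.
\end{proof}

\subsection{Improvement of approximations}

For $m, D \geq 1$, define
\[ \varepsilon(m, D) = \max\left\lbrace \dist\bigl( E_{i, j}^{(s)}, \cA_{m} \bigr) : s \in \Sigma, \, 0 \leq i, j < D \right\rbrace \, \text{.} \]

\begin{lemma}
\label{lemma:step}
There exist real numbers $A \geq 2$ and $\theta > 1$ and integers $\ell, D_{0} \geq 1$ such that, for all $m \geq 1$ and all $D \geq D_{0}$,
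\[ \varepsilon(m, D) \leq e^{-A D} \quad \Longrightarrow \quad \varepsilon\left( m +\ell, \lceil \theta D \rceil \right) \leq e^{-A \lceil \theta D \rceil} \, \text{.} \]
\end{lemma}

\begin{proof}
With $\eta$ and $D^{\prime}$ as in Lemma~\ref{lemma:left}, set
\[ \theta = 1 +\frac{\eta}{2} \, \text{,} \quad M = \left\lceil \frac{8}{\eta} \right\rceil \quad \text{and} \quad J = 2 M +4 \, \text{.} \]
Let $\mathcal{I}$ be the set of triples $(s, i, j)$ with $s \in \Sigma$, $0 \leq i < D^{\prime}$ and $0 \leq j < J D$, so that $\lvert \mathcal{I} \rvert \leq 4 J D^{2}$. Let $\pi \colon \cB^{\Sigma} \rightarrow \C^{\mathcal{I}}$ be the map that records the entries indexed by $\mathcal{I}$, and let $\left( \mathbf{e}_{\alpha} \right)_{\alpha \in \mathcal{I}}$ be the standard basis of $\C^{\mathcal{I}}$. We first prescribe the entries indexed by $\mathcal{I}$ exactly, and then we make the other entries small.

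Given $\alpha = (s, i, j) \in \mathcal{I}$, take $P = \sum_{p} P_{p} z^{p}$ and $Q = \sum_{p} Q_{p} z^{p}$ from Lemma~\ref{lemma:left} and $\left( r_{k, q} \right)$ from Lemma~\ref{lemma:right}, and define
\[ X_{\alpha} = \sum_{k = 0}^{J -1} \sum_{p, q = 0}^{D -1} r_{k, q} \left( P_{p} E_{p, q}^{(s)} +Q_{p} L_{b} E_{p, q}^{(s)} \right) L_{\gamma_{k}} \, \text{.} \]
Only the component $s$ of $X_{\alpha}$ is nonzero. Its entry $\left( i^{\prime}, j^{\prime} \right)$ is the coefficient of $z^{i^{\prime}}$ in $P +\left( b^{\prime} \right)^{s} \cdot (Q \circ b)$ multiplied by the sum in Lemma~\ref{lemma:right}. Therefore, $\pi\left( X_{\alpha} \right) = \mathbf{e}_{\alpha}$. Replacing each $E_{p, q}^{(s)}$ in this formula by a closest element of $\cA_{m}$, we obtain $Y_{\alpha} \in \cA_{m +J +1}$. As $\bigl\lVert E_{p, q}^{(s)} \bigr\rVert \leq 4^{D}$, there exists $C_{1} > 0$, independent of $m$ and $D$, such that
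\[ \left\lVert X_{\alpha} \right\rVert \leq e^{C_{1} D} \quad \text{and} \quad \left\lVert Y_{\alpha} -X_{\alpha} \right\rVert \leq e^{C_{1} D} \varepsilon(m, D) \, \text{.} \]

Set $A = C_{1} +2$, and suppose that $\varepsilon(m, D) \leq e^{-A D}$. Then each entry of $\pi\left( Y_{\alpha} \right) -\mathbf{e}_{\alpha}$ has modulus at most $e^{-2 D}$. For large $D$, the square matrix with columns $\pi\left( Y_{\alpha} \right)$ thus differs from the identity by at most $\frac{1}{2}$ in the operator norm on $\ell^{1}(\mathcal{I})$, so its inverse has norm at most $2$. Taking linear combinations of the $Y_{\alpha}$, we find elements
\[ Z_{\alpha} \in \cA_{m +J +1} \quad \text{with} \quad \pi\left( Z_{\alpha} \right) = \mathbf{e}_{\alpha} \quad \text{and} \quad \left\lVert Z_{\alpha} \right\rVert \leq 4 e^{C_{1} D} \, \text{.} \]

Now, fix an integer $t \geq 1$ such that $\lvert \mu \rvert^{t} \leq e^{-C_{1} -2 A -2}$, and set $\ell = J +1 +(M +1) t$. Suppose that $s \in \Sigma$ and $0 \leq i, j < \lceil \theta D \rceil$. Then $i, j < \theta D \leq 2 D$, and $\alpha = (s, i, j)$ lies in $\mathcal{I}$ for large $D$. Define
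\[ T = \mu^{-M t (s +i) -t (s +j)} L_{a}^{M t} Z_{\alpha} L_{a}^{t} \in \cA_{m +\ell} \, \text{.} \]
The entry $\left( s^{\prime}, i^{\prime}, j^{\prime} \right)$ of $T$ is that of $Z_{\alpha}$ multiplied by $\mu^{t \nu}$, where
\[ \nu = M \left( s^{\prime} -s +i^{\prime} -i \right) +\left( s^{\prime} -s +j^{\prime} -j \right) \, \text{.} \]
In particular, $\pi(T) = \mathbf{e}_{\alpha}$. For the remaining entries, recall that $\left\lvert s^{\prime} -s \right\rvert \leq 2$. If $i^{\prime} \geq D^{\prime}$, then
\[ \nu \geq M \left( \frac{\eta D}{2} -3 \right) -2 -2 D \geq 2 D -3 M -2 \, \text{.} \]
If $j^{\prime} \geq J D$, then
\[ \nu \geq -M (2 +2 D) -2 +(J -2) D = 2 D -2 M -2 \, \text{.} \]
In both cases, $\nu \geq D$ for large $D$. Consequently,
\[ \bigl\lVert T -E_{i, j}^{(s)} \bigr\rVert \leq 4 e^{C_{1} D} \lvert \mu \rvert^{t D} \leq e^{-2 A D} \leq e^{-A \lceil \theta D \rceil} \, \text{.} \]
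None of the lower bounds imposed on $D$ depends on $m$, so the lemma follows.
\end{proof}

\subsection{Proof of the theorem}

Theorem~\ref{theorem:rank} is a consequence of the next lemma, which is the form that we use in Section~\ref{section:main}.

\begin{lemma}
\label{lemma:rank}
There exists $c > 0$ such that $\mathbf{H}_{m}$ has rank at least $e^{c m}$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:density}, there exists $m_{0}$ such that $\varepsilon\left( m_{0}, D_{0} \right) \leq e^{-A D_{0}}$. Applying Lemma~\ref{lemma:step} repeatedly, we find for each $m \geq m_{0}$ an integer
\[ D \geq \theta^{\left\lfloor \left( m -m_{0} \right) / \ell \right\rfloor} \quad \text{such that} \quad \varepsilon(m, D) \leq e^{-A D} \leq e^{-2 D} \, \text{.} \]
For $0 \leq i, j < D$, choose $T_{i, j} \in \cA_{m}$ within $e^{-2 D}$ of $E_{i, j}^{(\sigma)}$. The number $\tau\bigl( E_{i, j}^{(\sigma)} E_{j^{\prime}, i^{\prime}}^{(\sigma)} \bigr)$ equals $1$ if $(i, j) = \left( i^{\prime}, j^{\prime} \right)$ and $0$ otherwise, and $\tau\left( T_{i, j} T_{j^{\prime}, i^{\prime}} \right)$ differs from it by at most $C 4^{D} e^{-2 D}$. Since $4 < e^{2}$, the $D^{2} \times D^{2}$ matrix $\left( \tau\left( T_{i, j} T_{j^{\prime}, i^{\prime}} \right) \right)$ is invertible when $m$ is large. Hence, the bilinear form $\left( B, B^{\prime} \right) \mapsto \tau\left( B B^{\prime} \right)$ has rank at least $D^{2}$ on $\cA_{m}$. As $\cA_{m}$ is spanned by the $L_{g}$ with $g \in \cG_{m}$, the matrix $\left( \tau\left( L_{g \circ \gamma} \right) \right)_{g, \gamma \in \cG_{m}}$ also has rank at least $D^{2}$.

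If $b$ is not a M\"{o}bius map, then $\mathbf{H}_{m}$ has rank at least $D^{2} -1$ by~\eqref{equation:tau}. Otherwise, each $g \in \cG$ is represented by a matrix $\widehat{g} \in \SL_{2}(\C)$, and~\eqref{equation:tau} gives
\[ \lambda(g \circ \gamma) +\tau\left( L_{g \circ \gamma} \right) = \left( \tr\left( \widehat{g} \, \widehat{\gamma} \right) \right)^{2} -2 \, \text{.} \]
The right-hand side defines a matrix of rank at most $17$, so $\mathbf{H}_{m}$ has rank at least $D^{2} -17$. In both cases, the rank grows exponentially with $m$.
\end{proof}

\section{Proof of Theorems~\ref{theorem:main} and~\ref{theorem:global}}
\label{section:main}

We keep the notation of Section~\ref{section:rank}.

\subsection{Smallness of minors}

The exponential decay of the entries of the matrices $L_{g}^{(s)}$ has the following consequence:

\begin{lemma}
\label{lemma:minor}
There exists $C$ such that, for all $m, k \geq 1$, every nonzero $k \times k$ minor $\xi$ of $\mathbf{H}_{m}$ satisfies
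\[ \frac{1}{k} \log\lvert \xi \rvert \leq C m -\frac{\log 2}{2} \sqrt{k} \, \text{.} \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:trace}, we have $\lambda(g) = \tr L_{g}^{(-1)} -\tr L_{g}^{(0)}$ for all $g \in \cG$, and hence
\[ \lambda(g \circ \gamma) = \sum_{i, j \geq 0} \left( \bigl( L_{\gamma}^{(-1)} \bigr)_{i, j} \bigl( L_{g}^{(-1)} \bigr)_{j, i} -\bigl( L_{\gamma}^{(0)} \bigr)_{i, j} \bigl( L_{g}^{(0)} \bigr)_{j, i} \right) \, \text{.} \]
For $g, \gamma \in \cG_{m}$, the term with index $(i, j)$ is bounded by $C^{m} 4^{-i -j}$, and it defines a matrix of rank at most $2$. Set $q = \bigl\lfloor \sqrt{k} / 2 \bigr\rfloor$. Separating the terms with $i, j < q$ from the others, we write $\mathbf{H}_{m} = \mathbf{H}^{\prime} +\mathbf{H}^{\prime \prime}$, where $\mathbf{H}^{\prime}$ has rank at most $2 q^{2} \leq k/2$ and entries bounded by $C^{m}$, and $\mathbf{H}^{\prime \prime}$ has entries bounded by $C^{m} 4^{-q}$.

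By multilinearity in the columns, $\xi$ is a sum of $2^{k}$ determinants. Those with more than $k/2$ columns from $\mathbf{H}^{\prime}$ vanish. Therefore,
\[ \lvert \xi \rvert \leq 2^{k} \cdot k! \cdot C^{m k} \cdot 4^{-q k / 2} \, \text{.} \]
Since $k \leq \left\lvert \cG_{m} \right\rvert \leq 2^{m +1}$, the desired inequality follows.
\end{proof}

\subsection{Proof of the theorems}

It remains to compare Lemmas~\ref{lemma:rank} and~\ref{lemma:minor} with Liouville's inequality, which states that $\log\lvert \xi \rvert \geq -[\K : \Q] \cdot h(\xi)$ for every nonzero element $\xi$ of a number field $\K \subset \C$ (see~\cite[Section~1.5]{BG2006}).

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that $n$ is large, and set $m = \left\lfloor n / (2 N +2) \right\rfloor$. By Lemma~\ref{lemma:rank}, the matrix $\mathbf{H}_{m}$ has a nonzero $k \times k$ minor $\xi$, with $e^{c m} \leq k \leq 2^{m +1}$. Each entry of $\mathbf{H}_{m}$ is a power of an element of $\Lambda_{n}$, with a positive exponent at most $n$. Thus, $\xi \in \Q\left( \Lambda_{n} \right)$, and estimating the determinant at each place gives
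\[ h(\xi) \leq \log(k!) +k n h_{n}(f) \, \text{.} \]
By Lemma~\ref{lemma:minor} and Liouville's inequality,
\[ \frac{\log 2}{2} \sqrt{k} \leq C m +\delta_{n}(f) \left( \log k +n h_{n}(f) \right) \, \text{.} \]
Now, $h_{n}(f) \geq h_{1}(f) > 0$ because the fixed points of $f$ are repelling. The right-hand side is therefore at most $C n \delta_{n}(f) h_{n}(f)$, whereas the left-hand side grows exponentially with $n$.
\end{proof}

To pass to entire and rational maps, we use two known facts. Suppose that $f$ is a non-affine entire map or a rational map of degree at least $2$. First, some iterate of $f$ restricts to an escaping quadratic-like map $F = f^{\circ r} \colon U \rightarrow V$ (see~\cite[Proposition~B.3]{B2000} and~\cite[Lemma~11]{BGHR2023}). Second, if such a restriction is linearizable, then $f$ is exceptional (see~\cite[Lemma~12]{BGHR2023}).

\begin{proof}[Proof of Theorem~\ref{theorem:global}]
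Choose $F = f^{\circ r} \colon U \rightarrow V$ as above. It is not linearizable. Each cycle for $F$ with period at most $n$ is contained in a cycle for $f$ with period at most $r n$, and its multiplier is a power of the multiplier of the latter, with a positive exponent at most $r$. Hence, the statement~\eqref{item:entire} follows from Theorem~\ref{theorem:sInteger} applied to $F$, with $X = \bigcup_{j < r} f^{\circ j}\left( \overline{U} \right)$.

For the statement~\eqref{item:rational}, it suffices by Theorem~\ref{theorem:main} to show that $h_{n}(F) = O(n)$. Write $f$ as a quotient of two coprime homogeneous polynomials of degree $d$. Their coefficients and the inverse of their resultant generate a $\overline{\Q}$-algebra of finite type, which has a $\overline{\Q}$-homomorphism to $\overline{\Q}$ by the Nullstellensatz. This homomorphism sends $f$ to a rational map $\widetilde{f}$ of degree $d$ defined over a number field $\mathbb{L}$. For each $j \geq 1$, the elementary symmetric functions of the multipliers at the fixed points of the $j$th iterate are regular functions, defined over $\Q$, on the space of rational maps of degree $d$ (see~\cite[Section~4.5]{S2007}). Their values at $f$ are algebraic, so they equal their values at $\widetilde{f}$. Thus, $f^{\circ j}$ and $\widetilde{f}^{\circ j}$ have the same multipliers at their fixed points.

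At each place $v$ of $\mathbb{L}$, the map $\widetilde{f}$ is Lipschitz for the chordal metric on $\mathbb{P}^{1}\left( \C_{v} \right)$, with some constant $C_{v} \geq 1$. We can take $C_{v} = 1$ at the places of good reduction, and hence at all but finitely many places. Therefore, every multiplier of $F$ with period at most $n$ has absolute value at most $C_{v}^{r n}$ at every place above $v$. Summing over all places gives $h_{n}(F) = O(n)$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:example}}
\label{section:example}

As in~\cite{BGH2023}, we adjust the cycles by successive polynomial perturbations. Here, we treat all the cycles with a given period at once and keep track of the sizes.

Set $f_{0}(z) = 10 z^{2} -2$. Given $\epsilon \in (0, 1)$, let $\mathcal{U}$ be the set of real entire maps $f$ such that $\left\lvert f -f_{0} \right\rvert \leq \epsilon$ on $2 \overline{\D}$. The set $f_{0}^{-1}\left( \overline{\D} \right)$ is defined by $\left\lvert z^{2} -\frac{1}{5} \right\rvert \leq \frac{1}{10}$. The two fixed points of $f_{0}$ have multipliers $10$ and $-8$, and its cycle with period $2$ has multiplier $-76$. Hence, by Rouch\'{e}'s theorem, we can fix $\epsilon$ so small that every $f \in \mathcal{U}$ has the following properties:
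\begin{itemize}
\item $f$ restricts to an escaping quadratic-like map on $U = f^{-1}(\D) \cap \D$,
\item $U \subset \frac{3}{5} \D$ and $\left\lvert f^{\prime} \right\rvert \leq 12$ on $U$,
\item the two components of $U$ lie in $\left\lbrace \Re(z) > \frac{1}{4} \right\rbrace$ and $\left\lbrace \Re(z) < -\frac{1}{4} \right\rbrace$ respectively,
\item $\lambda(01) \neq \lambda(0) \lambda(1)$, so that this restriction is not linearizable.
\end{itemize}
In this section, the periodic points of $f \in \mathcal{U}$ are always those of the restriction. They are real, since the inverse branches commute with complex conjugation. Their number for each period does not depend on $f$, and there are at most $2^{n +1}$ of them with period at most $n$.

\subsection{Separation and interpolation}

We need two elementary estimates.

\begin{lemma}
\label{lemma:separation}
Suppose that $f \in \mathcal{U}$ and $x, x^{\prime}$ are distinct periodic points with period at most $n$. Then $\left\lvert x -x^{\prime} \right\rvert \geq 12^{-n^{2}}$.
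\end{lemma}

\begin{proof}
We have $x = x_{w}$ and $x^{\prime} = x_{w^{\prime}}$ for two distinct words $w, w^{\prime}$ of the same length, which we can take at most $n^{2}$. Let $u$ be their longest common prefix, which may be empty, and let $j < n^{2}$ be its length. Both points lie in the interval $g_{u}\left( (-1, 1) \right)$, on which the derivative of $f^{\circ j}$ is bounded by $12^{j}$. Their images under $f^{\circ j}$ lie in different components of $U$, so they are at least $\frac{1}{2}$ apart.
\end{proof}

\begin{lemma}
\label{lemma:hermite}
Suppose that $Y \subset [-1, 1]$ consists of at most $2^{n +1}$ points with mutual distances at least $\frac{1}{2} \cdot 12^{-n^{2}}$, and that $\alpha_{y}, \beta_{y} \in [-1, 1]$ for $y \in Y$. Then there exists a real polynomial $p$ such that $p(y) = \alpha_{y}$ and $p^{\prime}(y) = \beta_{y}$ for all $y \in Y$ and $\lvert p \rvert \leq \exp\left( C n^{2} 2^{n} \right)$ on $(n +1) \overline{\D}$, where $C$ is an absolute constant.
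\end{lemma}

\begin{proof}
Let $\ell_{y}(z) = \prod_{y^{\prime} \neq y} \left( z -y^{\prime} \right) / \left( y -y^{\prime} \right)$ be the Lagrange polynomials of $Y$, and take
\[ p(z) = \sum_{y \in Y} \left( \alpha_{y} +\left( \beta_{y} -2 \alpha_{y} \ell_{y}^{\prime}(y) \right) (z -y) \right) \ell_{y}(z)^{2} \, \text{.} \]
On $(n +1) \overline{\D}$, each factor of $\ell_{y}$ is bounded by $2 (n +2) \cdot 12^{n^{2}}$. Also, $\left\lvert \ell_{y}^{\prime}(y) \right\rvert \leq 2^{n +2} \cdot 12^{n^{2}}$. The estimate follows.
\end{proof}

\subsection{Proof of the theorem}

We now carry out the perturbations.

\begin{proof}[Proof of Theorem~\ref{theorem:example}]
Set $k_{n} = B n^{2} 2^{n}$, where $B$ is a large integer independent of $n$. We construct real polynomials $f_{n}$, for $n \geq 1$, such that
\begin{enumerate}
\item\label{item:close} $\left\lvert f_{n} -f_{n -1} \right\rvert \leq 2^{-n} \epsilon$ on $(n +1) \overline{\D}$, so that $f_{n} \in \mathcal{U}$,
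\item\label{item:keep} $f_{n} -f_{n -1}$ vanishes to order at least $2$ at the periodic points of $f_{n -1}$ with period less than $n$,
\item\label{item:dyadic} the periodic points of $f_{n}$ with period $n$ and the values of $f_{n}^{\prime}$ at these points all lie in $2^{-k_{n}} \Z$.
\end{enumerate}
Suppose that $f_{n -1}$ has been constructed. For each of its periodic points $x$ with period $n$, choose $\widetilde{x}, d_{x} \in 2^{-k_{n}} \Z$ such that
\[ \left\lvert \widetilde{x} -x \right\rvert \leq 2^{-k_{n}} \quad \text{and} \quad \left\lvert d_{x} -f_{n -1}^{\prime}\left( \widetilde{x} \right) \right\rvert \leq 2^{-k_{n}} \, \text{.} \]
Let $Y$ consist of the points $\widetilde{x}$ and of the periodic points of $f_{n -1}$ with period less than $n$. If $B$ is large, Lemma~\ref{lemma:separation} shows that these points are distinct and that $Y$ satisfies the hypotheses of Lemma~\ref{lemma:hermite}. As $\left\lvert f_{n -1}^{\prime} \right\rvert \leq 21$ on $[-1, 1]$, we have
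\[ \bigl\lvert \widetilde{f_{n -1}(x)} -f_{n -1}\left( \widetilde{x} \right) \bigr\rvert \leq 22 \cdot 2^{-k_{n}} \, \text{.} \]
Therefore, Lemma~\ref{lemma:hermite} provides a real polynomial $f_{n}$ that satisfies~\eqref{item:keep}, maps each $\widetilde{x}$ to $\widetilde{f_{n -1}(x)}$ with derivative $d_{x}$, and is such that
\[ \left\lvert f_{n} -f_{n -1} \right\rvert \leq 22 \cdot 2^{-k_{n}} \exp\left( C n^{2} 2^{n} \right) \quad \text{on} \quad (n +1) \overline{\D} \, \text{.} \]
This gives~\eqref{item:close} if $B$ is large. The points $\widetilde{x}$ have period $n$ for $f_{n}$, and a count shows that there are no other such points. This gives~\eqref{item:dyadic}.

By~\eqref{item:close}, the maps $f_{n}$ converge locally uniformly on $\C$ to a map $f \in \mathcal{U}$. By~\eqref{item:keep}, the periodic points of $f$ with period $n$ are those of $f_{n}$, and $f^{\prime} = f_{n}^{\prime}$ at these points. These points lie in $2^{-k_{n}} \Z \cap (-1, 1)$, so their height is at most $k_{n} \log 2$. The multipliers with period at most $n$ lie in $2^{-n k_{n}} \Z$ and have modulus at most $12^{n}$, so
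\[ h_{n}(f) \leq n k_{n} \log 2 +n \log 12 = O\left( n^{3} 2^{n} \right) \, \text{.} \]
Finally, suppose that $f$ is a polynomial. It has degree at least $2$, and its coefficients are rational because it maps infinitely many rational numbers to rational numbers. By Northcott's theorem~\cite[Theorem~3]{N1950}, it then has only finitely many rational periodic points, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{theorem:points}}
\label{section:points}

We write $F = f^{\circ r}$, which is a transcendental entire map, and we let $\K \subset \C$ be a number field containing the periodic points of $F \colon U \rightarrow V$.

\subsection{Independence of iterates}

Schneider's method requires algebraically independent functions, and the iterates of $F$ provide as many as we wish.

\begin{lemma}
\label{lemma:independent}
For every $k \geq 1$, the functions $z, F(z), \dotsc, F^{\circ (k -1)}(z)$ are algebraically independent over $\C$.
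\end{lemma}

\begin{proof}
We argue by induction on $k$, the case $k = 1$ being trivial. A polynomial relation can be written as $\sum_{j} A_{j}\left( F(z) \right) z^{j} = 0$, where each $A_{j}(w)$ is a polynomial in $w, F(w), \dotsc, F^{\circ (k -2)}(w)$. By Picard's theorem, $F^{-1}(w)$ is infinite for all $w \in \C$ with at most one exception, and then $A_{j}(w) = 0$ for all $j$. Hence, each $A_{j}$ vanishes identically, and the relation is trivial by the induction hypothesis.
\end{proof}

\subsection{Proof of the theorem}

We construct an auxiliary function and extrapolate its zeros.

\begin{proof}[Proof of Theorem~\ref{theorem:points}]
Suppose, to the contrary, that there exists $\alpha \in (0, 1)$ such that $H_{n} \leq 2^{\alpha n}$ for all large $n$. Fix an integer $k$ such that $\alpha +\frac{1}{k} < 1$. Let $Y_{n}$ be the set of periodic points of $F \colon U \rightarrow V$ with period at most $n$, so that $2^{n} \leq \left\lvert Y_{n} \right\rvert \leq 2^{n +1}$ and $F\left( Y_{n} \right) = Y_{n}$. The constants below do not depend on $m$ or $n$.

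Take a large integer $n$ and set $D = \left\lceil 2^{(n +2) / k} \right\rceil$. We look for a nonzero polynomial $P$ in $k$ variables, with coefficients in the ring of integers of $\K$ and degree less than $D$ in each variable, such that
\[ \Phi(z) = P\left( z, F(z), \dotsc, F^{\circ (k -1)}(z) \right) \]
vanishes on $Y_{n}$. This is a linear system with at least twice as many unknowns as equations. After clearing denominators, its coefficients are algebraic integers whose conjugates are bounded by $\exp\left( C D 2^{\alpha n} \right)$. By Siegel's lemma (see~\cite[Section~2.9]{BG2006}), it has a nonzero solution that satisfies a bound of the same form.

Suppose that $m \geq n$ and $\Phi$ vanishes on $Y_{m}$. Fix a simply connected domain $V^{\prime}$ with $U \Subset V^{\prime} \Subset V$. We have $\log\lvert \Phi \rvert \leq C D 2^{\alpha n}$ on $V^{\prime}$. Dividing $\Phi$ by the Blaschke product of $V^{\prime}$ with zeros at $Y_{m}$ and applying the maximum principle, we obtain
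\[ \log\lvert \Phi \rvert \leq C D 2^{\alpha n} -c 2^{m} \quad \text{on} \quad U \]
for some constant $c > 0$. On the other hand, for $y \in Y_{m +1}$, Liouville's inequality shows that either $\Phi(y) = 0$ or $\log\left\lvert \Phi(y) \right\rvert \geq -C D 2^{\alpha m}$. Since $D \leq C 2^{m / k}$ and $\alpha +\frac{1}{k} < 1$, the second alternative is impossible if $n$ is large enough. Thus, $\Phi$ vanishes on $Y_{m +1}$.

By induction, the entire function $\Phi$ has infinitely many zeros in the bounded set $U$. It therefore vanishes identically, which contradicts Lemma~\ref{lemma:independent}.
\end{proof}

\end{document}
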